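# A short proof of the upper tail asymptotics for the Riesz interaction of two Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikari and Okada showed that the upper tail of the Green's function interaction of two Brownian motions in $\mathbb R^4$ is governed by the best constant in a generalized Gagliardo–Nirenberg inequality. We give a short proof, valid for every kernel $|x|^{-\gamma}$ on $\mathbb R^d$ with $0<\gamma<\min(d,4)$. The main step is to cut time into blocks and to linearize the energy of a path, on each block, around its own past. This reduces the sharp upper bound to the Feynman–Kac formula for a bounded potential. No compactification or discretization of space is needed.

## 1. Introduction

Let $B,B'$ be independent standard Brownian motions in $\mathbb R^d$, started at $0$. Let $0<\gamma<\min(d,4)$ and let $H(x)$ be a positive multiple of $|x|^{-\gamma}$. Put
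$$
Z_T=\int_0^T\!\!\int_0^T H(B_s-B'_t)\,ds\,dt,\qquad D(g)=\iint g^2(x)H(x-y)g^2(y)\,dx\,dy .
$$
Let $\kappa$ be the best constant in the generalized Gagliardo–Nirenberg inequality
$$
D(g)^{1/4}\le \kappa\,\|g\|_2^{1-\gamma/4}\|\nabla g\|_2^{\gamma/4},\qquad g\in W^{1,2}(\mathbb R^d). \tag{1}
$$
It is finite by the Hardy–Littlewood–Sobolev inequality $D(g)\le C\|g\|_{4d/(2d-\gamma)}^4$ and the classical Gagliardo–Nirenberg inequality.

**Theorem.**
$$
\lim_{t\to\infty}t^{-2/\gamma}\log P(Z_1\ge t)=-\kappa^{-8/\gamma}.
$$

For $d=4$ and the Green's function $H(x)=G(x)=(2\pi^2|x|^2)^{-1}$, this says that $t^{-1}\log P(Z_1\ge t)\to-\kappa^{-4}$. That is the main theorem of Adhikari and Okada [AO, Theorem 1.1]. The case $d=4$, $0<\gamma\le2$ is their Corollary 1.2.

### Previous work

Chen [C04] proved the analogous result for intersection local times. Bass, Chen and Rosen [BCR, Theorems 1.2 and 1.5] treated Riesz potentials of additive stable processes. Their result, which predates [AO], already gives the limit above for all $0<\gamma<\min(d,4)$, with the constant in a different variational form.

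Both [BCR] and [AO] find the exact growth rate of high moments at exponential times, convert moments into tails, and then identify the resulting variational constant. The hard part is the sharp upper bound. In [AO] it requires truncating the kernel at zero and at infinity, folding space onto a torus, discretizing the torus, and then removing these approximations.

Related problems have been solved through large deviations of occupation measures. There the lack of compactness is overcome in one of three ways:

- folding onto a torus (see [C10]);
- comparison with an Ornstein–Uhlenbeck process [DV, C23];
- the compactification of Mukherjee and Varadhan [MV], extended to several paths by Mukherjee [M] and recently by Park [P].

### What is new

The contribution is the proof. After one truncation of the kernel, the interaction becomes an inner product $\langle L_T,L_T'\rangle$ of two Hilbert-space-valued additive functionals. The Feynman–Kac formula controls $\langle v,L_T\rangle$ for each fixed unit vector $v$. The difficulty is to pass to the supremum $\|L_T\|$ over a non-compact set of vectors $v$.

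Proposition 2 does this in a few lines. Over a short time block, $\|L_t\|$ grows essentially only through the component of the increment in the direction of $L_t$. That direction is known at the start of the block, so the bound for a fixed $v$ applies.

The proof therefore needs no sharp moment asymptotics, no theorem converting moments into tails, and no large deviation principle. The constant $\kappa$ enters directly through (1), so there is no second variational problem to identify and no extremizer is needed. The only non-elementary tools are the Feynman–Kac formula and the spectral theorem, in the form (7) below.

The individual devices have precedents. The linearization is the potential-function step familiar from approachability [B] and online learning. Rakhlin and Sridharan [RS] use inequalities of this kind to bound norms of martingales. I have not seen it applied to the present problem. Smoothing and then passing from two paths to one is standard [C10], and Lemma 1 is a standard type of Schrödinger semigroup estimate [S]. Lemma 3 is a real-space version of the rough moment bound in [BCR, Section 2]. The lower bound is a Cramér tilting argument.

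Sections 2–6 contain the complete proof. Section 7 is a complement, which recovers the remaining theorem of [AO] from the same estimates.

## 2. Set-up

**Normalization.** Dividing $H$ by $\kappa^4$, we may assume that $\kappa=1$. The ratio of the two sides of (1) is unchanged when $g$ is dilated or multiplied by a constant. By density and Fatou's lemma, the best constant on $C_c^\infty$ is the same as on $W^{1,2}$. Hence
$$
\sup\{D(g):\ g\in C_c^\infty,\ \|g\|_2=\|\nabla g\|_2=1\}=1. \tag{2}
$$
Brownian scaling shows that $Z_T$ has the law of $T^{2-\gamma/2}Z_1$. So for $a>0$,
$$
P(Z_T\ge aT^2)=P(Z_1\ge t)\qquad\text{when } T=(t/a)^{2/\gamma}. \tag{3}
$$
For $\theta>0$ define
$$
M(\theta)=\max_{y\ge0}\big(\theta y-\tfrac12y^{4/\gamma}\big).
$$
This is a positive multiple of $\theta^{4/(4-\gamma)}$. At $\theta_*=2/\gamma$ the maximum is attained at $y=1$, and
$$
M(\theta_*)=\theta_*-\tfrac12,\qquad M'(\theta_*)=1. \tag{4}
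$$
For the Green's function in $\mathbb R^4$ we simply have $M(\theta)=\theta^2/2$ and $\theta_*=1$.

**Splitting the kernel.** Let $p_r(x)=(2\pi r)^{-d/2}e^{-|x|^2/2r}$. The substitution $r\mapsto|x|^2r$ shows that $H=\int_0^\infty p_r\,\nu(dr)$, where $\nu(dr)$ is a positive multiple of $r^{(d-\gamma)/2-1}dr$. For $\varepsilon>0$ write
$$
H=H_\varepsilon+K_\varepsilon,\qquad H_\varepsilon=\int_\varepsilon^\infty p_r\,\nu(dr),\qquad K_\varepsilon=\int_0^\varepsilon p_r\,\nu(dr).
$$
The kernel $H_\varepsilon$ is bounded and continuous.

Let $\mathcal H$ be the real Hilbert space $L^2((\varepsilon,\infty)\times\mathbb R^d,\nu(dr)\,dz)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Put $\psi_x(r,z)=p_{r/2}(x-z)$. Since $p_{r/2}*p_{r/2}=p_r$,
$$
\langle\psi_x,\psi_y\rangle=H_\varepsilon(x-y),\qquad \|\psi_x\|=A:=H_\varepsilon(0)^{1/2}.
$$
In particular $x\mapsto\psi_x\in\mathcal H$ is bounded and continuous. Define $L_T=\int_0^T\psi_{B_s}\,ds\in\mathcal H$, and define $L'_T$ in the same way from $B'$. Then
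$$
Z_T=\langle L_T,L'_T\rangle+R_T,\qquad R_T=\int_0^T\!\!\int_0^TK_\varepsilon(B_s-B'_t)\,ds\,dt\ \ge0. \tag{5}
$$
For $g\in W^{1,2}$ with $\|g\|_2=1$, put $\Psi_g=\int g^2(x)\psi_x\,dx\in\mathcal H$. By monotone convergence and (1), as $\varepsilon\downarrow0$,
$$
\|\Psi_g\|^2=\iint g^2(x)H_\varepsilon(x-y)g^2(y)\,dx\,dy\ \uparrow\ D(g)\le\|\nabla g\|_2^\gamma. \tag{6}
$$
We always fix $\varepsilon$ before letting $T\to\infty$. Constants and $o(T)$ terms may depend on $\varepsilon$ unless we say otherwise.

**Feynman–Kac.** Write $(\cdot,\cdot)$ for the inner product of $L^2(\mathbb R^d)$, and $E_x$ for expectation when $B_0=x$. For bounded continuous $V$, the operators
$$
S_tf(x)=E_x\big[e^{\int_0^tV(B_s)ds}f(B_t)\big]
$$
form the self-adjoint semigroup on $L^2(\mathbb R^d)$ generated by $\frac12\Delta+V$ (see [S]). The quadratic form of the generator is $q_V(g)=\int Vg^2-\frac12\|\nabla g\|_2^2$, for $g\in W^{1,2}$. The spectral theorem and Jensen's inequality give
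$$
\|S_t\|_{2\to2}\le\exp\Big(t\sup_{\|g\|_2=1}q_V(g)\Big),\qquad (g,S_tg)\ge e^{t\,q_V(g)}\quad\text{if }\|g\|_2=1. \tag{7}
$$
We use this only for $V(x)=\theta\langle v,\psi_x\rangle$, where $\theta>0$ and $\|v\|\le1$. For such a potential,
$$
|V|\le\theta A,\qquad \int_0^tV(B_s)\,ds=\theta\langle v,L_t\rangle,\qquad q_V(g)=\theta\langle v,\Psi_g\rangle-\tfrac12\|\nabla g\|_2^2. \tag{8}
$$

## 3. The key estimate

**Lemma 1.** *For each $\theta>0$ there is a constant $C$ such that, for all $x\in\mathbb R^d$, $\|v\|\le1$ and $b\ge1$,*
$$
E_x\,e^{\theta\langle v,L_b\rangle}\le Cb^de^{bM(\theta)}.
$$

*Proof.* Take $V$ as in (8). If $\|g\|_2=1$, then by (6),
$$
q_V(g)\le\theta\|\nabla g\|_2^{\gamma/2}-\tfrac12\|\nabla g\|_2^2\le M(\theta).
$$
Let $U$ be the ball of radius $b^2$ centred at $x$. On $\{B_b\in U\}$, bound $V$ by $\theta A$ during the first unit of time and apply the Markov property at time $1$. On the complement, bound $V$ by $\theta A$ throughout. By (7) and the Gaussian tail bound,
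$$
\begin{aligned}
E_x\,e^{\theta\langle v,L_b\rangle}
&\le e^{\theta A}\big(p_1(\cdot-x),S_{b-1}1_U\big)+e^{\theta Ab}P(|B_b|\ge b^2)\\
&\le e^{\theta A}\|p_1\|_2\,|U|^{1/2}e^{(b-1)M(\theta)}+2d\,e^{\theta Ab-b^3/(2d)}.
\end{aligned}
$$
The lemma follows, because $|U|^{1/2}$ is a constant times $b^d$, the last term is bounded in $b$, and $M(\theta)>0$. ∎

**Proposition 2.** *For each $\theta>0$, as $T\to\infty$,*
$$
E\,e^{\theta\|L_T\|}\le e^{TM(\theta)+o(T)}.
$$

*Proof.* For $a>0$ and $u\in\mathcal H$, put $F(u)=(a^2+\|u\|^2)^{1/2}$. By concavity of the square root, for all $u,\ell\in\mathcal H$,
$$
F(u+\ell)=\sqrt{F(u)^2+2\langle u,\ell\rangle+\|\ell\|^2}\ \le\ F(u)+\Big\langle\frac u{F(u)},\ell\Big\rangle+\frac{\|\ell\|^2}{2a}.
$$
Take $u=L_t$ and $\ell=L_{t+b}-L_t$, with $b\ge1$. Then $\|\ell\|\le Ab$. The vector $u/F(u)$ has norm at most $1$ and is determined by the path up to time $t$. So the Markov property at time $t$ and Lemma 1 give
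$$
E\,e^{\theta F(L_{t+b})}\le Cb^d\exp\Big(bM(\theta)+\frac{\theta A^2b^2}{2a}\Big)\,E\,e^{\theta F(L_t)}.
$$
Iterate this $N$ times with $b=T/N$. Since $F(L_0)=a$ and $\|L_T\|\le F(L_T)$,
$$
\log E\,e^{\theta\|L_T\|}\le TM(\theta)+\theta a+N\log(Cb^d)+\frac{\theta A^2Tb}{2a}.
$$
With $N=\lfloor\sqrt T\rfloor$ and $a=T^{3/4}$, the last three terms are $O(T^{3/4})$. ∎

## 4. The singular part is negligible

**Lemma 3.** *Let $\delta>0$. For all sufficiently small $\varepsilon$ and all $T\ge1$,*
$$
P(R_T\ge\delta T^2)\le e^{3-T}.
$$

*Proof.* All integrands below are nonnegative, so Tonelli's theorem applies throughout. Let $m$ be the measure $\nu(dr)\,dz$ on $(0,\varepsilon]\times\mathbb R^d$, so that $K_\varepsilon(x-y)=\int\psi_x\psi_y\,dm$. For $n\ge1$, let $\Sigma=\{0<s_1<\dots<s_n<T\}$ and
$$
f(w_1,\dots,w_n)=\int_\Sigma E\prod_{j=1}^n\psi_{B_{s_j}}(w_j)\,ds .
$$
Expand $R_T^n$, use the independence of $B$ and $B'$, and order the times of each path. With $\sigma$ running over the permutations of $\{1,\dots,n\}$, the Cauchy–Schwarz inequality gives
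$$
\begin{aligned}
E R_T^n&=\int\Big(\sum_\sigma f(w_{\sigma(1)},\dots,w_{\sigma(n)})\Big)^2dm^{\otimes n}\\
&\le(n!)^2\int f^2\,dm^{\otimes n}
=(n!)^2\int_\Sigma\!\int_\Sigma E\prod_{j=1}^nK_\varepsilon(B_{s_j}-B'_{t_j})\,ds\,dt .
\end{aligned}
$$
In the last integral both sequences of times are increasing. So the sequence $B_{s_j}-B'_{t_j}$ has independent increments, with densities $p_{\tau_j}$, where $\tau_j=(s_j-s_{j-1})+(t_j-t_{j-1})$ and $s_0=t_0=0$. Also,
$$
\sup_x\,(K_\varepsilon*p_\tau)(x)\le k_\varepsilon(\tau):=\int_0^\varepsilon p_{r+\tau}(0)\,\nu(dr).
$$
By successive conditioning, the expectation of the product is at most $\prod_jk_\varepsilon(\tau_j)$. As $\sum_j\tau_j\le2T$, this is at most $e^{2T}\prod_je^{-\tau_j}k_\varepsilon(\tau_j)$. Integrating each of the $2n$ time increments over $(0,\infty)$, we obtain
$$
ER_T^n\le e^{2T}(n!)^2\eta_\varepsilon^n,\qquad \eta_\varepsilon=\int_0^\infty\tau e^{-\tau}k_\varepsilon(\tau)\,d\tau .
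$$
Since $0<\gamma<d$, we have $k_\varepsilon(\tau)\le\int_0^\infty p_{r+\tau}(0)\,\nu(dr)=C\tau^{-\gamma/2}$, with $C$ finite and independent of $\varepsilon$. Since $\gamma<4$, dominated convergence shows that $\eta_\varepsilon\to0$ as $\varepsilon\to0$.

Take $\varepsilon$ so small that $\eta_\varepsilon\le e^{-3}\delta$, and take $n=\lfloor T\rfloor$. Then $n!\le T^n$, and Markov's inequality gives $P(R_T\ge\delta T^2)\le e^{2T-3n}\le e^{3-T}$. ∎

## 5. Proof of the upper bound

Fix $\delta>0$ and choose $\varepsilon$ as in Lemma 3. If $\langle L_T,L'_T\rangle\ge T^2$, then $\|L_T\|+\|L'_T\|\ge2T$. By independence, Proposition 2 and (4),
$$
P\big(\langle L_T,L'_T\rangle\ge T^2\big)\le e^{-2\theta_*T}\big(Ee^{\theta_*\|L_T\|}\big)^2\le e^{-T+o(T)}.
$$
With (5) and Lemma 3, this gives $P(Z_T\ge(1+\delta)T^2)\le e^{-T+o(T)}$. By (3),
$$
\limsup_{t\to\infty}t^{-2/\gamma}\log P(Z_1\ge t)\le-(1+\delta)^{-2/\gamma}.
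$$
The right side tends to $-1$ as $\delta\to0$.

## 6. Proof of the lower bound

We make $L_T/T$ and $L'_T/T$ both close to one unit vector $v$.

Fix $0<\delta<1/6$ and write $\theta=\theta_*$. Since $M'(\theta)=1$, there is $h\in(0,\theta)$ such that
$$
\mu:=\max\big\{M(\theta+h)-h(1+\delta),\ M(\theta-h)+h(1-\delta)\big\}<M(\theta)=\theta-\tfrac12 .
$$
By (2) and (6), there is $g\in C_c^\infty$ with $\|g\|_2=\|\nabla g\|_2=1$ such that, for all sufficiently small $\varepsilon$,
$$
\lambda:=\theta\|\Psi_g\|-\tfrac12>\max\big\{\mu,\ \theta-\tfrac12-\delta\big\}.
$$
Fix such an $\varepsilon$. Put $v=\Psi_g/\|\Psi_g\|$ and $Y_T=\langle v,L_T\rangle$.

The potential $V(x)=\theta\langle v,\psi_x\rangle$ is nonnegative, and $q_V(g)=\lambda$ by (8). As $g$ is bounded with compact support, there is $c>0$ with $p_1(x)\ge c\,g(x)g(y)$ for all $x,y$. The Markov property at time $1$ and (7) give
$$
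Ee^{\theta Y_T}\ge\int p_1(x)\,E_x\big[e^{\int_0^{T-1}V(B_s)ds}\big]\,dx\ge c\,(g,S_{T-1}g)\ge c\,e^{\lambda(T-1)}. \tag{9}
$$

Consider the event
$$
\Omega_T=\big\{\|L_T\|\le(1+\delta)T,\ \ Y_T\ge(1-\delta)T\big\}.
$$
We always have $Y_T\le\|L_T\|$. So outside $\Omega_T$, whichever of the two conditions fails,
$$
e^{\theta Y_T}\le e^{(\theta+h)\|L_T\|-h(1+\delta)T}+e^{(\theta-h)\|L_T\|+h(1-\delta)T}.
$$
Proposition 2 now gives $E[e^{\theta Y_T};\Omega_T^c]\le e^{\mu T+o(T)}$. This is negligible compared with (9), because $\mu<\lambda$. On $\Omega_T$ we have $Y_T\le(1+\delta)T$. Hence, for large $T$,
$$
P(\Omega_T)\ge e^{-\theta(1+\delta)T}\cdot\tfrac c2\,e^{\lambda(T-1)}\ge e^{-(\frac12+(1+\theta)\delta)T}. \tag{10}
$$

Suppose that $\Omega_T$ and the corresponding event for $B'$ both occur. Then $\|L_T+L'_T\|\ge\langle v,L_T+L'_T\rangle\ge2(1-\delta)T$. By (5),
$$
\begin{aligned}
Z_T\ge\langle L_T,L'_T\rangle&=\tfrac12\big(\|L_T+L'_T\|^2-\|L_T\|^2-\|L'_T\|^2\big)\\
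&\ge\big(2(1-\delta)^2-(1+\delta)^2\big)T^2\ \ge\ (1-6\delta)T^2 .
\end{aligned}
$$
By independence, $P(Z_T\ge(1-6\delta)T^2)\ge P(\Omega_T)^2$. So (3) and (10) yield
$$
\liminf_{t\to\infty}t^{-2/\gamma}\log P(Z_1\ge t)\ge-\frac{1+2(1+\theta)\delta}{(1-6\delta)^{2/\gamma}}.
$$
The right side tends to $-1$ as $\delta\to0$. This completes the proof of the Theorem. ∎

## 7. Complement: the renormalized self-interaction

Let $d=4$ and $H=G$. We use the usual dyadic renormalization (see [CR, Section 2]). Up to a null set, the triangle $\{0\le s<t\le T\}$ is the disjoint union of the squares
$$
[(2i-2)T_j,(2i-1)T_j]\times[(2i-1)T_j,2iT_j],\qquad T_j=2^{-j}T,\quad j\ge1,\quad 1\le i\le2^{j-1}.
$$
Integrate $H(B_s-B_t)$ over each square, subtract the mean, and sum over $i$ and then over $j$. The series converges in $L^2$. Its sum $\beta_T$ has the law of $T\beta_1$.

**Corollary** ([AO, Theorem 1.3]; see also [CR]).
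$$
\lim_{t\to\infty}t^{-1}\log P(\beta_1\ge t)=-\kappa^{-4}.
$$

*Proof.* Normalize so that $\kappa=1$, and fix $0<\delta<1/6$. Splitting $H=H_\varepsilon+K_\varepsilon$ gives
$$
\beta_T=\tfrac12\|L_T\|^2-\tfrac12E\|L_T\|^2+\sum_{j\ge1}W_j,
$$
where $W_j$ is a sum of $2^{j-1}$ independent copies of $R_{T_j}-ER_{T_j}$. We have $E\|L_T\|^2=o(T^2)$, because $H_\varepsilon$ is bounded and vanishes at infinity.

For $s>0$ we have $0\le R_s/s\le Z_s/s$. The last variable has the law of $Z_1$, which has an exponential moment by the Theorem. Since $e^y\le1+y+y^2e^{|y|}$, there are $c,C>0$, independent of $s$ and $\varepsilon$, such that
$$
E\,e^{\alpha(R_s-ER_s)/s}\le e^{C\alpha^2}\qquad\text{for }|\alpha|\le c.
$$
Taking $s=T_j$ and $\alpha=\pm c\,2^{-j/2}$ gives
$$
P(|W_j|\ge\delta T^2/j^2)\le2\exp\big(Cc^2-c\delta\,2^{j/2}j^{-2}\,T\big).
$$
So there is $j_0$, independent of $\varepsilon$, such that the sum of these probabilities over $j>j_0$ is $O(e^{-T})$. For each $j\le j_0$ the probability is also $O(e^{-T})$ once $\varepsilon$ is small. This follows from Lemma 3, applied with a smaller $\delta$, because $R_{T_j}\le R_T$ and $ER_{T_j}=O(T)$. As $\sum_j j^{-2}<2$, for all small $\varepsilon$,
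$$
P\big(\,|\beta_T-\tfrac12\|L_T\|^2|\ge2\delta T^2\big)=O(e^{-T}).
$$

Here $\theta_*=1$. Proposition 2 gives $P(\|L_T\|\ge T)\le e^{-T/2+o(T)}$, and (10) gives $P(\|L_T\|\ge(1-\delta)T)\ge e^{-(1/2+2\delta)T}$ for large $T$. Therefore
$$
P\big(\beta_T\ge(\tfrac12+2\delta)T^2\big)\le e^{-T/2+o(T)},\qquad
P\big(\beta_T\ge(\tfrac12-3\delta)T^2\big)\ge e^{-(1/2+2\delta)T+o(T)}.
$$
Replace $\beta_T$ by $T\beta_1$, let $T\to\infty$, and then let $\delta\to0$. ∎
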